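# Exponentially many excited states of rotational Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical solution landscapes of rotational Bose–Einstein condensates contain many excited states. We prove that their number outgrows every power of the interaction strength $\beta$, even close to the ground state. For each fixed rotational frequency $0<\Omega<1$ and all large $\beta$, the Gross–Pitaevskii energy in the isotropic harmonic trap has at least $\exp(c\beta^{1/4}/\sqrt{\log\beta})$ inequivalent saddle points within $O(\log^2\beta)$ of the ground state energy. These states contain concentric vortex polygons, each of which can be given either of two orientations independently. We compute their energy, bound their Morse index from below, and connect them by almost flat rearrangement pathways.

## PUBLIC SUMMARY

1. Every binary word of a suitable length is realized by a stationary state with concentric vortex rings.
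2. Superpolynomially many saddle points lie just above the ground state, at every subcritical nonzero frequency.
3. Rearranging the rings connects all of these states at an energy cost below any fixed power of $1/\beta$.

## INTRODUCTION

The stationary states of a rotating Bose–Einstein condensate (BEC) are the critical points of the Gross–Pitaevskii (G–P) energy under a mass constraint. Yin, Huang, Cai, Du and Zhang [1] explored them numerically at $\beta=300$. They found many vortex states, computed their indices, and linked them by four excitation mechanisms, one of which is vortex rearrangement. Such computations do not tell how large the landscape becomes as the condensate grows.

Most rigorous work concerns ground states. It covers symmetry breaking [2], the appearance of the first vortices [3], and, as $\Omega\to1$, crystallization of stationary states with almost minimal energy [4]. Among excited states, vortex polygons bifurcate from central vortices at weak interaction [5], and solutions with a fixed number of aligned rings exist in a disc [6]. For the related Ginzburg–Landau energy, there are local minimizers with a prescribed, unbounded number of vortices [7,8], solutions counted by linear eigenvalues [9], and solutions whose vorticity concentrates on lines or circles [10]. The counts in these works grow at most like a power of the large parameter. We know of no published superpolynomial bound for the rotating G–P energy.

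In this article we prove such a bound in the strongly interacting regime, for every $\Omega\in(0,1)$. The ground state energy is of order $\sqrt\beta$. Within $O(\log^2\beta)$ of it we find at least $\exp(c\beta^{1/4}/\sqrt{\log\beta})$ inequivalent saddle points, each of index at least $c\sqrt\beta/\log\beta$.

We impose a dihedral symmetry of high order $k$. Low-energy states then carry their vorticity on well-separated circles, with the sawtooth velocity profile of the Landau–Lifshitz vortex sheets [11]. The symmetry leaves two orientations for each ring. The main step shows that every sequence of orientations occupies its own potential well. We use the decoupling of Lassoued and Mironescu [12], a variant of Widman's hole-filling iteration [13], and local minimization in the spirit of Kohn and Sternberg [14]. The index bound comes from the Kelvin–Helmholtz deformation of a vortex sheet, implemented by inner variations as in the stability analysis of [15].

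## MODELS AND METHODS

### Gross–Pitaevskii energy

We use the normalization of [1]. In polar coordinates put $A=\Omega r e_\theta$, $\nabla_A=\nabla-iA$ and $V_\Omega=\frac12(1-\Omega^2)r^2$. Then
$$
\begin{aligned}
E(\phi)&=\int\Big\{\tfrac12|\nabla\phi|^2+\tfrac12r^2|\phi|^2+\tfrac\beta2|\phi|^4-\Omega\bar\phi L_z\phi\Big\}\\
&=\int\Big\{\tfrac12|\nabla_A\phi|^2+V_\Omega|\phi|^2+\tfrac\beta2|\phi|^4\Big\}.
\end{aligned}
$$
Let $\Sigma=\{\phi\in H^1(\mathbb R^2,\mathbb C):r\phi\in L^2\}$ and $\mathcal M=\{\phi\in\Sigma:\|\phi\|_2=1\}$. A *stationary state* is a critical point of $E$ on $\mathcal M$; it is smooth by elliptic regularity. Its *index* is the number of negative eigenvalues of the constrained Hessian. Two states are *equivalent* if they differ by a constant phase and a rotation. We write $E_g=\min_{\mathcal M}E$.

The Thomas–Fermi radius, density and energy are
$$
R=\Big(\frac{4\beta}{\pi(1-\Omega^2)}\Big)^{1/4},\qquad \rho=\frac{2(R^2-r^2)_+}{\pi R^4},\qquad E_{TF}=\frac{(1-\Omega^2)R^2}{3}.
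$$
Since $\beta\rho=(V_\Omega(R)-V_\Omega)_+$, completing the square gives, on $\mathcal M$,
$$
E(\phi)=E_{TF}+\tfrac12\int|\nabla_A\phi|^2+\tfrac12P(\phi)+\int(V_\Omega-V_\Omega(R))_+|\phi|^2,\tag{1}
$$
where $P(\phi)=\beta\int(|\phi|^2-\rho)^2$.

Fix $\Omega\in(0,1)$ and $p\ge2$. Throughout, $k$ is an integer and
$$
R\ge C_*,\qquad C_*R\sqrt{\log R}\le k\le c_*R^2.\tag{2}
$$
We abbreviate $L=k/R$, $\varepsilon=k/R^2$ and $\Lambda=\log R$. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\Omega$ and $p$. The small constant $c_*$ and the large constant $C_*$ are chosen last. Note that $\beta\asymp R^4$ and $\varepsilon\ge1/R$.

### Dihedral symmetry

Let $\mathcal S_k\subset\Sigma$ consist of the functions with $\phi(r,\theta+2\pi/k)=\phi(r,\theta)$ and $\phi(r,-\theta)=\overline{\phi(r,\theta)}$. Equivalently,
$$
\phi=\sum_{j\in\mathbb Z}f_j(r)e^{ijk\theta}\quad\text{with real }f_j.
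$$
Put $\mathcal M_k=\mathcal M\cap\mathcal S_k$ and $e_k=\min_{\mathcal M_k}E$. The minimum is attained because $\Sigma$ embeds compactly in $L^2\cap L^4$. The two symmetries generate a finite group of isometries preserving $E$ and $\mathcal M$. By symmetric criticality [16], critical points of $E$ on $\mathcal M_k$ are stationary states.

Set
$$
\tau=\frac{\Omega r^2}{k},\qquad W_j=\frac{k^2}{2r^2}(j-\tau)^2,\qquad W=\min_jW_j.
$$
The function $W$ is locally Lipschitz and satisfies $W\le\min\{r^2/2,\ k^2/(8r^2)\}\le k/4$. On $\mathcal S_k$,
$$
\tfrac12\int|\nabla_A\phi|^2=\int W|\phi|^2+K(\phi),\qquad K(\phi)=\int\Big\{\tfrac12|\partial_r\phi|^2+\sum_j(W_j-W)f_j^2\Big\}\ge0.
$$

A row of vortices is modelled on $[0,1]\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, by
$$
\Theta(t,y)=\frac{z}{\max(|z|,1/R)},\qquad z=1-t+te^{iy}.
$$
It joins $1$ to $e^{iy}$ and satisfies $\Theta(t,-y)=\overline{\Theta(t,y)}$. Since $|z|^2\ge c[(t-\frac12)^2+(y-\pi)^2]$ for $y\in[0,2\pi]$,
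$$
\iint|\nabla\Theta|^2\le C\Lambda,\qquad |\{|\Theta|<1\}|\le CR^{-2}.\tag{3}
$$

**Lemma 1.** *For large $R$ and $R\le k\le c_*R^2$,*
$$
e_k=E_{TF}+L^2\Big(\tfrac1{12}\log\tfrac1\varepsilon+O(1)\Big)+O(\Lambda).
$$
*Every $\phi\in\mathcal M_k$ with $E(\phi)\le e_k+1$ satisfies $K(\phi)+P(\phi)\le C(\Lambda+\varepsilon L^2)$.*

*Proof.* We have $\beta^{-1}\int W^2\le Ck^3/R^4=C\varepsilon L^2$. Hence $|\int W(|\phi|^2-\rho)|\le\frac14P+C\varepsilon L^2$, and (1) gives
$$
E(\phi)\ge E_{TF}+\int W\rho+K+\tfrac14P-C\varepsilon L^2\quad\text{on }\mathcal M_k.\tag{4}
$$
For $\phi$ supported in $r\le R$, the reverse inequality holds with $\frac34P+C\varepsilon L^2$ as the last two terms. We construct such a $\phi$ with $K+P\le C\Lambda$.

Let $g^2=\rho\min(1,(R-r)_+)$. Then $\int|\nabla g|^2+\beta\int(g^2-\rho)^2\le C$. Let $\hat r_m$ be the radius where $\tau=m+\frac12$. For $\hat r_m<R$,
$$
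k\log(\hat r_{m+1}/\hat r_m)\ge\frac{k}{2m+3}\ge\frac{k^2}{4R^2}\ge\frac14 .
$$
On the zone $0\le s:=k\log(r/\hat r_m)\le\frac14$ put $v=e^{imk\theta}\Theta(4s,k\theta)$. Elsewhere put $v=e^{ijk\theta}$, with $j$ the integer nearest to $\tau$.

There are at most $2R^2/k$ zones. By (3), each contributes at most $CkR^{-2}\Lambda$ to $\int g^2|\nabla_Av|^2$. Outside the zones the density of $K(gv)$ is $\frac12|\nabla g|^2$. The set $\{|v|<1,\ r<R\}$ has area at most $CR^2/k^2\le C$, and $\beta\rho^2\le C$. Thus $K(gv)\le C\Lambda$ and $P(gv)\le C$. The latter gives $|\|gv\|_2^2-1|\le C/R$, so normalization preserves both bounds.

It follows that $e_k=E_{TF}+\int W\rho+O(\Lambda+\varepsilon L^2)$, and (4) gives the second claim. Finally, with $T=\Omega/\varepsilon$,
$$
\int W\rho=L^2\int_0^T\operatorname{dist}(\tau,\mathbb Z)^2\Big(1-\frac\tau T\Big)\frac{d\tau}\tau=L^2\Big(\tfrac1{12}\log T+O(1)\Big).\qquad\square
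$$

In particular $e_k\le CR^2$. Taking $k=\lceil R\rceil$ and using (1), we also obtain
$$
E_{TF}\le E_g\le E_{TF}+C\Lambda.\tag{5}
$$

### Decoupling of the density

Let $\mathcal A=\{R/4\le r\le R/2\}$. Fix $\phi\in\mathcal M_k$ with $E(\phi)\le e_k+1$, and put
$$
\mu=E(\phi)+\tfrac\beta2\int|\phi|^4,\qquad G(\psi)=E(\psi)-\mu\|\psi\|_2^2 .
$$
Then $E_{TF}\le\mu\le CR^2$. For small $c_*$ this gives $\mu-V_\Omega-W\ge c_1R^2$ on $r\le3R/5$, with $c_1=(1-\Omega^2)/8$.

Minimize $\int\{\frac12|\nabla\eta|^2+(V_\Omega+W-\mu)\eta^2+\frac\beta2\eta^4\}$ over real radial functions. The minimum is negative, and we obtain a positive $C^2$ solution of
$$
-\tfrac12\Delta\eta+(V_\Omega+W+\beta\eta^2)\eta=\mu\eta.\tag{6}
$$
The maximum principle gives $\beta\eta^2\le\mu$.

For a lower bound, let $\zeta$ be the first Dirichlet eigenfunction of the disc $r<3R/5$, with maximum $1$. Let $t$ be the largest number with $\eta\ge t\zeta$. At a touching point $-\Delta\eta\le CR^{-2}\eta$, so (6) forces $\beta t^2\ge c_1R^2/2$. Therefore
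$$
\eta^2\asymp R^{-2}\quad\text{on }\mathcal A.\tag{7}
$$

For $\psi=\sum f_je^{ijk\theta}\in\mathcal S_k$ and a rotation-invariant set $B$, define
$$
F(\psi;B)=\int_B\Big\{\tfrac12\eta^2|\partial_r(\psi/\eta)|^2+\sum_j(W_j-W)f_j^2+\tfrac\beta2(|\psi|^2-\eta^2)^2\Big\}.
$$
Testing (6) with $|\psi|^2/\eta$, as in [12], gives
$$
G(\psi)=F(\psi;\mathbb R^2)-\tfrac\beta2\int\eta^4.\tag{8}
$$
This holds first for compactly supported $\psi$. It extends by density, since it shows that $\psi\mapsto\eta\,\partial_r(\psi/\eta)$ is bounded from $\Sigma$ to $L^2$.

Testing (6) with $\eta$ gives $\beta\int\eta^4\le\beta^{-1}\int(\mu-V_\Omega)_+^2\le CR^2$. As $G(\phi)\le0$, we conclude that $F(\phi;\mathbb R^2)\le CR^2$.

Our choice of $\mu$ makes it cheap to restore the mass after a local change.

**Lemma 2.** *Let $B\subset\mathcal A$ be a finite union of annuli. Let $\psi\in\mathcal S_k$ equal $\phi$ or $-\phi$ on each component of the complement of $B$. Put $\alpha=|B|/R^2$ and $f=F(\phi;B)+F(\psi;B)$. If $f\le CR^2$ and $\alpha f/R^2$ is sufficiently small, then*
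$$
E(\psi/\|\psi\|_2)\le E(\phi)+F(\psi;B)-F(\phi;B)+C\sqrt\alpha\,f.
$$

*Proof.* By Cauchy–Schwarz, $\int\big||\psi|^2-|\phi|^2\big|\le C\sqrt{\alpha f}/R$. So $\lambda=\|\psi\|_2^{-2}-1$ satisfies $|\lambda|\le C\sqrt{\alpha f}/R$. Expanding $|\psi|^4$ and $|\phi|^4$ around $\eta^4$ gives
$$
\beta\Big|\int|\psi|^4-\int|\phi|^4\Big|\le C(f+R\sqrt{\alpha f}).
$$
In particular $\beta\int|\psi|^4\le CR^2$. The quantity $Q(\psi)=G(\psi)+\frac\beta2\int|\psi|^4$ vanishes at $\phi$, so $|Q(\psi)|\le C(f+R\sqrt{\alpha f})$ by (8). Now
$$
G(\sqrt{1+\lambda}\,\psi)=G(\psi)+\lambda Q(\psi)+\tfrac\beta2\lambda^2\int|\psi|^4 .
$$
The last two terms are at most $C\sqrt\alpha f$. Conclude by (8) and the identity $G=E-\mu$ on $\mathcal M$. $\square$

### Cutting between two rings

The $m$th *gap* is the annulus $|\tau-m|\le\frac14$. Let $J=\{m_0,\dots,m_0+N\}$ index the gaps contained in $\mathcal A$. For small $c_*$,
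$$
\frac{\Omega R^2}{8k}\le N<\frac{R^2}{4k}.
$$
In the $m$th gap write
$$
\phi=\eta\,e^{imk\theta}u(s,y),\qquad s=k\log(r/r_m),\quad y=k\theta,\quad r_m=\sqrt{mk/\Omega}.
$$
The function $u$ is *symmetric*, meaning $u(s,-y)=\overline{u(s,y)}$. Since $\tau=me^{2s/k}$, the gap contains $|s|\le k/(10m)$. It therefore contains the cylinder $|s|\le H:=\lfloor L^2/3\rfloor$.

In the gap,
$$
W_{m+j}-W=\frac{k^2}{2r^2}\big(j^2+2j(m-\tau)\big)\asymp\frac{k^2j^2}{r^2},
$$
and the area element is $r^2k^{-1}ds\,dy$. With (7), for every interval $I\subset[-H,H]$,
$$
F(\phi;\{s\in I\})\asymp\varepsilon\,\mathcal G(u;I),\qquad \mathcal G(u;I)=\int_I\!\int_{\mathbb T}\big\{|\nabla u|^2+\varepsilon^{-2}(1-|u|^2)^2\big\}.\tag{9}
$$
The same comparison holds for any other function in $\mathcal S_k$, with the same $\eta$. Put $\Psi(b)=b+\Lambda\lfloor\sqrt b\rfloor$.

**Lemma 3.** *Let $h\in H^1(\mathbb T)$ be symmetric, and let $b=\int_{\mathbb T}\{|h'|^2+\varepsilon^{-2}(1-|h|^2)^2\}$. There are a sign $\sigma$ and a symmetric $U\in H^1([0,1]\times\mathbb T)$ with $U(0,\cdot)=h$, $U(1,\cdot)=\sigma$ and $\mathcal G(U;[0,1])\le C\Psi(b)$.*

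*Proof.* Let $c_0$ be a small absolute constant. If $b>c_0/\varepsilon$, interpolate linearly from $h$ to $0$ on $[0,\varepsilon]$ and from $0$ to $1$ on $[\varepsilon,2\varepsilon]$, and then stay at $1$. This costs at most $C/\varepsilon+C\varepsilon b\le Cb$.

Suppose $b\le c_0/\varepsilon$. Then $\int\big||h|'\big|\,\big|1-|h|^2\big|\le\varepsilon b/2\le c_0/2$, and $(1-|h|^2)^2\le c_0$ at some point. Hence $\frac12\le|h|\le2$ everywhere. By symmetry,
$$
h=\sigma|h|e^{i(dy+\chi)},
$$
where $\sigma=\operatorname{sgn}h(0)$, $d\in\mathbb Z$, and $\chi$ is odd and periodic. We have $2\pi d^2+\int\chi'^2\le4b$, so $|d|\le\lfloor\sqrt b\rfloor$. Also $\int\chi^2\le4b$.

On $0\le s\le\frac12$, interpolate $|h|$ linearly to $1$ and $\chi$ linearly to $0$. This costs at most $Cb$ and ends at $\sigma e^{idy}$. If $d\ne0$, continue with $\sigma\Theta(t,dy)$, where $t$ decreases linearly from $1$ to $0$ on an $s$-interval of length $1/(2|d|)$. By (3) and $\varepsilon\ge1/R$, this costs at most $C|d|\Lambda$. Then stay at $\sigma$. $\square$

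For an integer $n$ with $2\le n<H$, put $a_n=\mathcal G(u;[-n,n])$ and $\Delta_n=a_{n+1}-a_n$. We define the *cut at level $n$* as follows.

By Fubini's theorem there is $s_*\in(n,n+1)$ such that the traces of $u$ at $s=\pm s_*$ both have $b\le\Delta_n$. Lemma 3 extends them inward, over unit length, to constants $\sigma_-$ and $\sigma_+$. Multiply the outer extension, and $\phi$ on the whole region $s>s_*$, by $\sigma_-\sigma_+$. Fill the middle with $\sigma_-$.

The result $\psi$ lies in $\mathcal S_k$ and equals $\pm\eta e^{imk\theta}$ on $|s|\le1$. With $B=\{|s|\le s_*\}$,
$$
F(\psi;B)\le C\varepsilon\Psi(\Delta_n),\qquad c\varepsilon a_n\le F(\phi;B)\le C\varepsilon a_{n+1},\qquad |B|\le C\varepsilon R^2.\tag{10}
$$

The next lemma is the key estimate. It holds for every state of nearly minimal energy, stationary or not.

**Lemma 4.** *Let $R^{-p-1}\le\delta\le1$, and let $\phi\in\mathcal M_k$ satisfy $E(\phi)\le e_k+\varepsilon\delta$. Then $\mathcal G(u;[-3,3])\le C\delta$ in every gap $m\in J$.*

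*Proof.* By (9), $\varepsilon a_H\le CR^2$. So $a_H\le CR^3$, and both energies in (10) are at most $CR^2$. Lemma 2 applies to the cut at level $n$, with $\alpha\le C\varepsilon$. Since the normalized cut has energy at least $e_k$,
$$
(1-C\sqrt\varepsilon)F(\phi;B)\le\varepsilon\delta+(1+C\sqrt\varepsilon)F(\psi;B).
$$
Hence $a_n\le C_1(\delta+\Psi(\Delta_n))$ for $3\le n<H$, with some $C_1\ge1$.

Suppose $a_3>2C_1\delta$. Then $a_n\le2C_1\Psi(\Delta_n)$ for all these $n$. So each $n$ satisfies one of the following alternatives:

(a) $\Delta_n\ge a_n/(4C_1)$;

(b) $\Delta_n<a_n$, $\Delta_n\ge1$ and $\Delta_n\ge a_n^2/(4C_1\Lambda)^2$.

Case (a) occurs at most $C\Lambda$ times, because $R^{-p-1}\le a_n\le CR^3$. Case (b) with $a_n\le\Lambda$ occurs at most $\Lambda+1$ times. In case (b) with $a_n>\Lambda$,
$$
\frac1{a_n}-\frac1{a_{n+1}}\ge\frac{\Delta_n}{2a_n^2}\ge\frac1{32C_1^2\Lambda^2},
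$$
so this occurs at most $32C_1^2\Lambda$ times. Altogether $H\le C\Lambda$. But $H\ge C_*^2\Lambda/3-1$ by (2), a contradiction for large $C_*$. $\square$

## RESULTS AND DISCUSSION

### Stationary states labelled by binary words

A *word* is a sequence $w=(w_m)_{m_0\le m<m_0+N}\in\{0,1\}^N$.

**Theorem.** *Fix $\Omega\in(0,1)$ and $p\ge2$. There are $c_*,C_*>0$ such that, under (2), each of the $2^N$ words, $N\ge\Omega R^2/(8k)$, has a stationary state $\phi_w\in\mathcal M_k$ with the following properties.*

1. ***Vortex rings.*** *Each gap $m\in J$ contains a circle on which $\phi_w$ has no zero and has winding number $mk$. Between the $m$th and $(m+1)$th circles, $\phi_w$ vanishes at the vertices of a regular $k$-gon with polar angles $(2j+w_m)\pi/k$.*
2. ***Distinctness.*** *The states $\phi_w$ and $\phi_{w'}$ can be equivalent only if $w'=w$ or $w'$ is the complement of $w$.*
3. ***Energy.*** *We have $e_k\le E(\phi_w)<e_k+R^{-p}$ and*
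$$
E(\phi_w)-E_g=\frac{k^2}{R^2}\Big(\frac1{12}\log\frac{R^2}{k}+O(1)\Big)>0 .
$$
4. ***Pathways.*** *Any two of these states are joined by a continuous path in $\mathcal M$ on which $e_k\le E<e_k+R^{-p}$. Within $\mathcal M_k$, each $\phi_w$ is a local minimizer, and every path from $\phi_w$ to $\phi_{w'}$ with $w'\ne w$ exceeds the level $e_k+ck/R^2$.*
5. ***Index.*** *The index of $\phi_w$ on $\mathcal M$ is at least $cR^4/k^2$.*

Taking $k=\lceil C_*R\sqrt{\log R}\rceil$ gives the announced count.

**Corollary.** *For every $\Omega\in(0,1)$ and all sufficiently large $\beta$, there are at least $\exp(c\beta^{1/4}/\sqrt{\log\beta})$ pairwise inequivalent saddle points with $E_g<E\le E_g+C\log^2\beta$ and index at least $c\sqrt\beta/\log\beta$.*

The next four subsections prove the theorem.

### Winding numbers

For $m\in J$ define
$$
\ell_m(\phi)=\int_{-1}^1f_m(r_me^{s/k})\,ds=\frac1{2\pi}\int_{-1}^1\!\int_{\mathbb T}\eta u .
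$$
This linear functional is continuous on $L^2$, real on $\mathcal S_k$, and independent of $\eta$.

Let $\phi\in\mathcal M_k$ satisfy $E(\phi)\le e_k+\varepsilon\delta_0$, where $\delta_0$ is a small constant. The mean of $u$ over $[-1,1]\times\mathbb T$ is real by symmetry. Lemma 4 and Poincaré's inequality therefore give a sign $\sigma_m$ with
$$
\|u-\sigma_m\|_{H^1([-1,1]\times\mathbb T)}\le C\sqrt{\delta_0}.
$$
By (7), $\sigma_m\ell_m(\phi)>0$. Thus the signs $\sigma_m$ are locally constant on this sublevel set. Define the word of $\phi$ by
$$
w_m=0\ \text{ if }\sigma_{m+1}=-\sigma_m,\qquad w_m=1\ \text{ if }\sigma_{m+1}=\sigma_m.
$$
A path in $\mathcal M_k$ that changes the word must leave the sublevel set. This is the barrier in part 4.

By Fubini's theorem and the embedding $H^1(\mathbb T)\subset L^\infty$, there is $s\in[-1,1]$ with $\sup_y|u(s,y)-\sigma_m|\le\frac12$. On this circle $\phi$ has no zero and has winding number $mk$.

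On the rays $\theta=0$ and $\theta=\pi/k$ the function $\phi$ is real. Where these rays meet the circle, its signs are $\sigma_m$ and $(-1)^m\sigma_m$ respectively. If $\phi$ is continuous, it therefore changes sign on the ray $\theta=w_m\pi/k$ between consecutive circles. The $k$-fold symmetry completes the polygon. So part 1 holds for any stationary state in this sublevel set with word $w$.

### Vortex rearrangement

We now show that every word occurs. Let $\phi_*$ minimize $E$ on $\mathcal M_k$. Lemma 4 with $\delta=R^{-p-1}$ gives $a_3\le CR^{-p-1}<1$ in every gap, so $\Psi(\Delta_2)=\Delta_2$.

Cut $\phi_*$ at level $2$ in all gaps of $J$, and normalize. Since $\varepsilon|J|\le1$, (10) and Lemma 2 show that the resulting $\psi\in\mathcal M_k$ satisfies
$$
E(\psi)\le e_k+CR^{-p-1}<e_k+R^{-p}.
$$
Near each circle $r=r_m$, the function $\psi$ contains only the Fourier mode $e^{imk\theta}$.

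For $\vartheta\in\mathbb R^J$ define $\psi_\vartheta$ as follows: for each $m\in J$, multiply every coefficient $f_j$ by $e^{i(j-m)\vartheta_m}$ on $r>r_m$. This does nothing near $r_m$. On every other circle it acts as a rotation combined with a phase. Hence $\vartheta\mapsto\psi_\vartheta$ is continuous into $\mathcal M$, and
$$
E(\psi_\vartheta)=E(\psi)\quad\text{for all }\vartheta.\tag{11}
$$

For $\vartheta\in\{0,\pi\}^J$ the coefficients stay real, so $\psi_\vartheta\in\mathcal M_k$. Switching $\vartheta_m$ from $0$ to $\pi$ multiplies $\sigma_{m'}$ by $(-1)^{m'-m}$ for $m'>m$. It flips exactly the letters $w_{m'}$ with $m'\ge m$. Choosing the $\vartheta_m$ successively, we obtain for each word $w$ a state $\psi^w$ with that word.

Let $\mathcal O_w$ be the path component of $\psi^w$ in the open set
$$
\mathcal O=\{\phi\in\mathcal M_k:E(\phi)<e_k+R^{-p}\}.
$$
It is both open and closed in $\mathcal O$. Since $R^{-p}\le\varepsilon\delta_0$, all its elements have word $w$.

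Ekeland's principle [17], applied on the closure of $\mathcal O_w$, gives a minimizing sequence $\phi_n\in\mathcal O_w$ whose constrained gradient tends to zero. This sequence is bounded in $\Sigma$, and for some bounded multipliers $\mu_n$,
$$
(-\tfrac12\nabla_A^2+V_\Omega)\phi_n=\mu_n\phi_n-\beta|\phi_n|^2\phi_n+o(1)\quad\text{in }\Sigma^*.
$$
The operator on the left is coercive on $\Sigma$. The right side converges along a subsequence by the compact embedding. So a subsequence converges in $\Sigma$ to a limit $\phi_w$.

This limit lies in $\mathcal O$, hence in $\mathcal O_w$, and it minimizes $E$ there. It is a local minimizer on $\mathcal M_k$ and therefore a stationary state with word $w$.

To join $\phi_w$ to $\phi_{w'}$, go to $\psi^w$ inside $\mathcal O_w$, rotate the rings to $\psi^{w'}$ using (11), and go to $\phi_{w'}$ inside $\mathcal O_{w'}$. This completes parts 1 and 4.

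### Spectrum of stationary states

Suppose $\phi_{w'}(r,\theta)=e^{i\alpha}\phi_w(r,\theta+\theta_0)$. Then
$$
\ell_m(\phi_{w'})=e^{i(\alpha+mk\theta_0)}\ell_m(\phi_w).
$$
Both values of $\ell_m$ are real and nonzero for all $m\in J$, so $e^{ik\theta_0}=\pm1$. The ratios $\sigma_{m+1}/\sigma_m$ are then either all preserved or all reversed. This proves part 2.

Part 3 follows from Lemma 1 and (5), because $\Lambda\le L^2$ and $\varepsilon$ is small.

### Morse index

Let $\phi=\phi_w$ and $\kappa^2=\Lambda/L^2+\varepsilon$. By (2), $\kappa$ is as small as we wish. Lemma 1 gives $K(\phi)+P(\phi)\le C\kappa^2L^2$. We will find many disjoint discs, each supporting a direction of negative curvature.

*Step 1: the velocity is a sawtooth.* Let $m(r)$ be the integer nearest to $\tau$, and put
$$
U=\frac kr(m(r)-\tau),\qquad Z=\nabla_A\phi-iU\phi\,e_\theta .
$$
The angular mean of $|Z|^2$ is that of $|\partial_r\phi|^2$ plus $(k/r)^2\sum_j(j-m)^2f_j^2$. Moreover,
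$$
W_j-W\ge\frac{k^2}{2r^2}(j-m)^2(1-2|m-\tau|).
$$
For $|j-m|\ge2$ the last factor may be replaced by $\frac12$.

The part $\mathcal A'$ of $\mathcal A$ where $1-2|m-\tau|<\kappa$ has area at most $C\kappa R^2$. Also $\int_{\mathcal A}\big||\phi|^2-\rho\big|\le CR\sqrt{P/\beta}\le C\kappa L/R$. Hence
$$
\int_{\mathcal A}|Z|^2\le CK/\kappa+CL^2\int_{\mathcal A'}|\phi|^2\le C\kappa L^2,
$$
and so
$$
\int_{\mathcal A}\Big\{|Z|^2+LR\,\big||\phi|^2-\rho\big|\Big\}\le C\kappa L^2.\tag{12}
$$

*Step 2: a flat sheet.* Let $\sigma=\operatorname{sgn}x_2$. Take a smooth divergence-free field $\xi$, with flow $\Phi_t$, and a real function $\chi$, both compactly supported in the unit disc. Let $q$ be the coefficient of $t^2$ in
$$
\tfrac12\big|(D\Phi_t)^{-\top}(\sigma e_1+t\nabla\chi)\big|^2 .
$$
Since $\det D\Phi_t=1$, we have $|(D\Phi_t)^{-\top}v|=|v_1\partial_2\Phi_t-v_2\partial_1\Phi_t|$. Expanding,
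$$
\begin{aligned}
q={}&\tfrac12(\sigma\partial_2\xi_1-\partial_2\chi)^2+\tfrac12(\sigma\partial_2\xi_2+\partial_1\chi)^2\\
&+\sigma(\partial_1\chi\,\partial_2\xi_2-\partial_2\chi\,\partial_1\xi_2)+\tfrac12\partial_2(\xi\cdot\nabla\xi_2).
\end{aligned}
$$
Choose a nonzero smooth radial bump $S$, and set $\xi=(-\partial_2S,\partial_1S)$ and $\chi=\sigma\xi_1+\lambda S$. This $\chi$ is Lipschitz because $\xi_1=0$ on $x_2=0$. Using $\operatorname{div}\xi=0$ and $\int\det D\xi=0$, we find
$$
\int q=\frac{\lambda^2}2\int|\nabla S|^2-2\lambda\int_{x_2=0}(\partial_1S)^2\,dx_1 .
$$
This is negative for small $\lambda>0$. Mollifying $\chi$ preserves the sign. We fix such a smooth pair $(\xi,\chi)$.

*Step 3: choice of discs.* Let $\gamma<\frac14$ be a small constant, assume $\kappa\le\gamma^2$, and put $\ell=\gamma L$ and $\Gamma=L^2\ell^2/R^2$. Each circle $\tau=m+\frac12$ with $m,m+1\in J$ lies at distance at least $L/2$ from the circles $\tau=m$ and $\tau=m+1$. We can therefore center at least $cR^2/(\gamma L^2)$ disjoint discs of radius $\ell$ on these circles. By (12), at least half of these discs $B$ satisfy
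$$
\int_B\Big\{|Z|^2+LR\,\big||\phi|^2-\rho\big|\Big\}\le C(\kappa/\gamma)\Gamma\le C\gamma\Gamma.\tag{13}
$$

Fix such a disc, with center $x_0$. Use Cartesian coordinates centered there, with $e_1=e_\theta(x_0)$ and $e_2=e_r(x_0)$, and let $U_0=k/(2|x_0|)\asymp L$. On $B$, the difference $Ue_\theta-U_0\sigma e_1$ is $O(L)$. It is $O(\gamma L)$ outside the region between the circle and its tangent, which has area $O(\gamma\ell^2)$. With (13) this gives
$$
\int_B|\nabla_A\phi-iU_0\sigma\phi\,e_1|^2\le C\gamma\Gamma,\qquad U_0^2\int_B|\phi|^2\le C\Gamma.\tag{14}
$$

*Step 4: the variation.* Let $\tilde\xi=\ell\xi(\cdot/\ell)$, with flow $\tilde\Phi_t$, and let $\tilde\chi=U_0\ell\chi(\cdot/\ell)$. The flow preserves area and $\operatorname{curl}A$ is constant. So $(D\tilde\Phi_t)^\top A(\tilde\Phi_t)-A=\nabla g_t$ for a smooth $g_t$ supported in $B$. Define $\phi_t$ by
$$
\phi_t\circ\tilde\Phi_t=e^{i(g_t+t\tilde\chi)}\phi .
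$$
This is a smooth curve in $\mathcal M$ that equals $\phi$ outside $B$, and
$$
E(\phi_t)=\int\Big\{\tfrac12\big|(D\tilde\Phi_t)^{-\top}(\nabla_A\phi+it\phi\nabla\tilde\chi)\big|^2+V_\Omega(\tilde\Phi_t)|\phi|^2+\tfrac\beta2|\phi|^4\Big\}.
$$

The $t^2$ coefficient of the kinetic density is a Hermitian form in $(\nabla_A\phi,U_0\phi)$ with bounded coefficients. It equals $U_0^2|\phi|^2q(\cdot/\ell)$ when $\nabla_A\phi=iU_0\sigma\phi e_1$. By (13), (14) and $\rho=\rho(x_0)(1+O(\gamma))$ on $B$, its integral is
$$
U_0^2\rho(x_0)\ell^2\int q+O(\sqrt\gamma\,\Gamma)\le(-c+C\sqrt\gamma)\Gamma .
$$

The $t^2$ coefficient of the trap term is $\frac12\int|\phi|^2(\tilde\xi\cdot\nabla)^2V_\Omega$. Since $|(\tilde\xi\cdot\nabla)^2V_\Omega|\le C\ell R$, replacing $|\phi|^2$ by $\rho$ costs at most $C\gamma\Gamma$ by (13). Using $\beta\nabla\rho=-\nabla V_\Omega$ and integrating by parts, what remains is
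$$
\frac1{2\beta}\int(\tilde\xi\cdot\nabla V_\Omega)^2\le C\gamma^2\Gamma .
$$

Fix $\gamma$ so small that the total $t^2$ coefficient is negative. As $\phi$ is stationary, the Hessian is negative on the tangent vector $\nu_B=\partial_t\phi_t|_{t=0}$, which is supported in $B$. The Hessian is the restriction of a local quadratic form, so the vectors $\nu_B$ from disjoint discs span a negative subspace. Its dimension is at least $cR^2/L^2=cR^4/k^2$. This proves part 5. $\square$

## CONCLUSION

At every fixed frequency $0<\Omega<1$, the solution landscape of a strongly interacting rotational BEC contains superpolynomially many saddle points just above its ground state. They are labelled by the orientations of their vortex rings, and they are connected by an explicit form of the rearrangement mechanism observed in [1]. Any complete list of the stationary states below $E_g+C\log^2\beta$ therefore has superpolynomial length in $\beta$. The energies of the states we construct agree to any prescribed power of $1/\beta$, so a numerical search needs more than the energy to tell them apart.

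The result is asymptotic. We have not computed the constants, and we make no claim at the particular value $\beta=300$ used in [1]. We also do not exclude zeros besides the polygons, and we do not address nondegeneracy or real-time stability. The count is a lower bound obtained within one symmetry class. Whether the full number of low-energy states is exponential in the Feynman vortex number $\Omega R^2\asymp\sqrt\beta$ remains open.
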